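# Maximal lift of irrotational inviscid flow around any number of airfoils

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest lift that planar potential flow can exert on a system $B$ of finitely many bodies, each subject to a Kutta–Joukowsky condition. For incompressible flow with speed $U$ at infinity, the maximal total circulation over all positions of the trailing edges is exactly $4\pi U\gamma(B)$, where $\gamma$ is analytic capacity. Consequently no multi-element airfoil has a lift coefficient above $4\pi$, the classical limit for a single element.

For compressible flow around smooth bodies we construct a unique flow of maximal lift and continue it until it becomes sonic. At low Mach numbers the limit $4\pi$ persists, up to an error that tends to zero uniformly in the number, shape and position of the elements.

## 1 Summary

A wing in landing configuration consists of several elements: slats, a main airfoil and flaps. In the Kutta–Joukowsky model each element has a sharp trailing edge at which the velocity must be bounded. The total lift is $\varrho_\infty U\Gamma$, where $\varrho_\infty$ and $U$ are density and speed at infinity and $\Gamma$ is the clockwise circulation around all elements. Relative to a chord length $\ell$, the *lift coefficient* is
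$$C_L=\frac{2\Gamma}{U\ell}.$$

Liebeck [10, p. 547] records a question of A. M. O. Smith:

> "What is the maximum lift which can be obtained from an airfoil, and what is the shape of that airfoil?"

For one element in incompressible inviscid flow, the Riemann mapping theorem gives the answer. The circulation is at most $4\pi U$ times the logarithmic capacity, so $C_L\le4\pi$. The limit is reached by a circle whose two stagnation points have merged. Smith's lecture [16] discusses this limit, and also argues that in practice additional elements permit additional lift.

This raises the problem of the inviscid limit for several elements. The one-element bounds cannot simply be added, because an element may sit where the others have greatly accelerated the flow. Crowdy [5] gave formulas for the lift on stacks of cylinders, and Abzalilov [1] studied lift maximization for two smooth contours. The closest earlier work is by Murai, who introduced the comparison of lift with *analytic capacity* for a biplane made of two segments [12], and who studied the interference of two profiles [13]. We are not aware of a previous determination of the maximum for arbitrary systems.

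We prove that for every system $B$ the possible incompressible circulations fill exactly the interval
$$|\Gamma|\le4\pi U\gamma(B)$$
(Theorem 1). In particular the maximal lift does not depend on the direction of the incoming stream. It follows that $|C_L|\le4\pi$, whether $\ell$ is the diameter of the whole system or the sum of the diameters of its elements (Theorem 2). The constant is optimal for every number of elements.

Subsonic flow around one profile was treated by Shiffman [15], Bers [4], and Finn and Gilbarg [7]. For any number of smooth bodies we construct a *critical* flow, which runs clockwise along every body and stagnates somewhere on each. It exists from Mach number zero until it becomes sonic. Its lift bounds that of every system of airfoils that fits inside the given bodies (Theorem 3). This yields the uniform low-Mach version of the $4\pi$ limit (Theorem 4).

The upper bounds rest on one observation. If a flow had more circulation than the critical flow, the difference of their stream functions would attain its minimum on a body. That body would be encircled by closed streamlines, which is incompatible with bounded velocity at a sharp edge.

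Our results concern inviscid flow only. We do not determine the best bound for $C_L$ at intermediate Mach numbers.

## 2 Background

### 2.1 Stream function

We consider steady irrotational flow of a polytropic gas, with pressure law and Bernoulli constant fixed. The velocity $\mathbf v$ tends to $(U,0)$ at infinity, where the Mach number is $M<1$. We normalize the stream function $\psi$ by
$$\varrho\mathbf v=m\,(\psi_y,-\psi_x),\qquad m=\varrho_\infty U.$$
The mass flux $m=m(M)$ increases continuously from $0$ to its sonic value $m_*$ as $M$ goes from $0$ to $1$. Subsonic flow satisfies
$$A(m\nabla\psi):\nabla^2\psi=0,\qquad A=I-\frac{\mathbf v\otimes\mathbf v}{c^2},\tag{1}$$
where $c$ is the sound speed. The matrix $A(p)$ is analytic and positive definite for $|p|<m_*$, and $A(0)=I$. A flow is *uniformly subsonic* if $\sup m|\nabla\psi|<m_*$.

We include incompressible flow as the case $M=m=0$. Then (1) is the Laplace equation, $U>0$ is arbitrary, and $\mathbf v=U(\psi_y,-\psi_x)$ is allowed to be unbounded.

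### 2.2 Analytic capacity

Write $z=x+iy$. The analytic capacity $\gamma(B)$ of a compact set $B$ is the supremum of $|a|$ over all functions $f=a/z+O(z^{-2})$ that are holomorphic outside $B$ and satisfy $|f|\le1$. It is invariant under conformal maps $z+O(1)$ of the exterior.

A *smooth system* $E$ is a finite union of disjoint closed Jordan domains $E_k$ with $C^\infty$ boundaries. We write $T$ for the counterclockwise unit tangent and $\partial_n$ for the derivative along the normal $-iT$, which points into the fluid.

We use the following theorem of Ahlfors and Garabedian [2, 8]; see [3] for $C^\infty$ boundaries. Outside a smooth system $E$ there are holomorphic functions $f,g$, smooth up to the boundary, with
$$f=\frac{\gamma(E)}z+O(z^{-2}),\qquad g(\infty)=1,$$
such that $f$ maps each boundary curve onto the unit circle and
$$fgT=i|g|\quad\text{on }\partial E.\tag{2}$$

## 3 Assumptions and behaviour at infinity

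A *system* $B$ is a union of disjoint compact connected sets $B_1,\dots,B_n$, none a single point, with connected complement $\Omega$. No boundary regularity is assumed.

A *flow* around $B$ is a continuous function $\psi$ on the plane that equals a constant $h_j$ on each $B_j$, is a uniformly subsonic $C^2$ solution of (1) in $\Omega$, and satisfies
$$\psi=y+\kappa\log r+O(1)\quad\text{at infinity},\qquad r=\sqrt{x^2+\beta^2y^2},\quad\beta=\sqrt{1-M^2}.\tag{3}$$
Flows differing by a constant are identified.

Condition (3) is no restriction. By Finn and Gilbarg [7], every uniformly subsonic solution with velocity tending to $(U,0)$ has this expansion, with
$$\kappa=\frac{\beta\Gamma}{2\pi U}.\tag{4}$$
The stream function form is given in [6, Proposition 1].

A flow is analytic and nonconstant in $\Omega$, so it has no local extrema there. Morrey's $C^{1,\alpha}$ estimate for planar uniformly elliptic equations, followed by Schauder estimates, shows that it is smooth up to smooth parts of the boundary [9, Chapters 6 and 12].

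As in [15, 4] it is convenient to truncate the equation. For $P<m_*$ let $A_P$ be a smooth, uniformly positive definite matrix function on $\mathbb R^2$ that equals $A$ for $|p|\le P$ and equals $I$ for large $|p|$. For $m<P$, a *solution* will mean a $C^2$ solution of
$$A_P(m\nabla\psi):\nabla^2\psi=0\tag{5}$$
in an exterior domain that satisfies (3). Any two flows at the same $M$ are solutions for a common $P$. At $\nabla\psi=(0,1)$ the coefficient matrix is $A_\infty=\operatorname{diag}(\beta^2,1)$, and
$$A_\infty:\nabla^2\log r=0,\qquad A_\infty:\nabla^2r^{-1/2}=\tfrac14\beta^2r^{-5/2}.\tag{6}$$

**Proposition 1.** *Every solution satisfies $\nabla\psi=(0,1)+O(r^{-1})$ and $\nabla^2\psi=O(r^{-2})$. The constants depend only on $A_P$ and on bounds for $\kappa$ and the remainder in (3).*

*Proof.* On the disc of radius $|z|/2$ around a distant point $z$, the function $\psi-y$ has bounded oscillation and solves a linear uniformly elliptic equation. Morrey's estimate, scaled to this disc, gives the first claim and a uniform scaled Hölder bound for the coefficients. The Schauder estimate gives the second claim. ∎

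## 4 Comparison principle

We call $\psi$ a *Kutta flow* if, for every $j$, the function $\psi-h_j$ takes both signs in every neighbourhood of $B_j$. The next proposition shows that this covers both customary forms of the Kutta–Joukowsky condition.

A point of $B_j$ is a *protruding corner* if it is the vertex of an open circular sector in $\Omega$ with angle greater than $\pi$. Part (a) below and its subsolution are from Elling [6, Propositions 2 and 3]; we repeat the short argument.

**Proposition 2.** *A flow is a Kutta flow if each $B_j$ has either*

*(a) a protruding corner near which the velocity is bounded, or*

*(b) a smooth boundary point at which the velocity vanishes.*

*Proof.* Suppose $\psi\ge h_j$ near $B_j$; the other sign is analogous. Since there are no local extrema in $\Omega$, the inequality is strict at fluid points. In case (b) this contradicts the Hopf lemma.

In case (a) use polar coordinates $(s,\theta)$ at the corner, with $\theta=0$ bisecting the sector. Set
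$$w=s^{1-\epsilon}(1+a\cos\theta),$$
with $a$ so large that $\{w>0\}$ is a strictly narrower sector. Since $s^{1+\epsilon}\nabla^2w=e_\theta\otimes e_\theta+O(\epsilon)$, uniform ellipticity gives $A:\nabla^2w>0$ for small $\epsilon>0$.

For small $s_0$, and then small $\delta>0$, we have $\delta w\le\psi-h_j$ on the boundary of $\{w>0,\ s<s_0\}$. The maximum principle extends this to the interior. Thus $\psi-h_j\ge\delta s^{1-\epsilon}$ on the bisector, so $\nabla\psi$ is unbounded, a contradiction. ∎

For $M>0$ velocities are bounded by definition. So if every element has a sharp edge, every uniformly subsonic flow is a Kutta flow.

**Proposition 3.** *Let $\psi,\chi$ be solutions, for the same $M$ and $P$, in the exterior $D$ of a smooth system $E$. Let $\psi$ be continuous and $\chi$ be $C^2$ up to $\partial E$, and assume $\kappa_\psi\ge\kappa_\chi$. Set $d=\psi-\chi$ and $\mu=\min_{\partial E}d$.*

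*Then $d\ge\mu$ in $D$. Unless $d$ is constant, there is $\delta>0$ such that*
$$d\ge\mu+\delta\operatorname{dist}(\cdot,E)\quad\text{in $D$ near $E$.}\tag{7}$$

*Proof.* Subtracting the equations gives
$$\mathcal Ld:=A_P(m\nabla\psi):\nabla^2d+\mathbf b\cdot\nabla d=0,\qquad|\mathbf b|\le C|\nabla^2\chi|.$$
The drift $\mathbf b$ is bounded, and is $O(r^{-2})$ by Proposition 1. By (6), the function $\sigma=\log r-r^{-1/2}$ satisfies
$$\mathcal L\sigma=-\tfrac14\beta^2r^{-5/2}+O(r^{-3})<0$$
for $r\ge R$, if $R$ is large.

Since $\kappa_\psi\ge\kappa_\chi$, the difference $d$ is bounded below. For $\epsilon>0$ the function $d+\epsilon\sigma$ therefore tends to $+\infty$, and its minimum over $\{r\ge R\}$ lies on $\{r=R\}$. Letting $\epsilon\to0$ shows that $d$ attains its infimum over $\overline D$. By the strong maximum principle, either $d$ is constant or $d>\mu$ in $D$.

In the second case, touch each point of $\partial E$ by a disc in $D$ of a fixed small radius. On the concentric discs of half that radius, $d-\mu$ has a common positive lower bound. Hopf's barrier then gives (7). ∎

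**Proposition 4.** *Let $\chi$ be a flow around a smooth system $E$ with $\partial_n\chi\ge0$ on $\partial E$. Let $\psi$ be a Kutta flow, at the same $M$, around any system $B\subset E$. Then $\kappa_\psi\le\kappa_\chi$, with equality only if $\psi-\chi$ is constant outside $E$.*

*Proof.* Suppose that $\kappa_\psi\ge\kappa_\chi$ and that $d=\psi-\chi$ is not constant outside $E$. Choose a component $E_k$ on whose boundary $d$ takes the value $\mu$ of Proposition 3. Let $\chi_k$ be the value of $\chi$ on $E_k$.

At small distance $t>0$ from $E_k$ we have $\chi\ge\chi_k-Ct^2$, because $\partial_n\chi\ge0$. Hence by (7)
$$\psi\ge\chi_k+\mu+\delta t-Ct^2>\chi_k+\mu\ge\min_{E_k}\psi.$$
So a point $p$ minimizing $\psi$ over $E_k$ minimizes it over a whole neighbourhood of $E_k$.

The point $p$ cannot lie in $\Omega$, where $\psi$ has no local minima. Therefore $p\in B_j$ for some $j$, and $B_j\subset E_k$ by connectedness. But then $\psi\ge h_j$ near $B_j$, contrary to the definition of a Kutta flow. ∎

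We call a flow $\chi$ around a smooth system *critical* if
$$\min_{\partial E_k}\partial_n\chi=0\quad\text{for every }k.$$
A critical flow is a Kutta flow by Proposition 2(b). By Proposition 4 it is then the unique Kutta flow around $E$ of maximal circulation. It remains to construct critical flows.

## 5 Maximal lift for incompressible flow

**Theorem 1.** *Let $M=0$. The circulations of the Kutta flows around a system $B$ form the interval*
$$\big[-4\pi U\gamma(B),\ 4\pi U\gamma(B)\big].$$
*Each endpoint is attained by exactly one flow.*

*Proof.* Repeated use of the Riemann mapping theorem gives a conformal map $z+O(1)$ from $\Omega$ onto the exterior of a smooth system. Points approach $B_j$ exactly when their images approach the corresponding boundary curve. So the map preserves flows, the Kutta property, $\kappa$ and $\gamma$. We may therefore assume that $B$ is a smooth system.

Take $f,g$ from Section 2.2. Since $|f|=1$ on $\partial B$, (2) gives $gT=i\bar f|g|$ there. Moreover $f^2g=O(z^{-2})$, so
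$$0=\oint_{\partial B}f^2g\,dz=i\int_{\partial B}f|g|\,ds.$$
Taking complex conjugates,
$$\oint_{\partial B}g\,dz=i\int_{\partial B}\bar f|g|\,ds=0.$$
Hence $g=1+O(z^{-2})$.

For $t\in[-1,1]$ define
$$W_t=(1+2itf-f^2)\,g=1+\frac{2it\gamma(B)}z+O(z^{-2}).\tag{8}$$
On $\partial B$,
$$W_tT=i|g|\,(\bar f+2it-f)=-2|g|\,(t-\operatorname{Im}f)$$
is real. Thus $W_t\,dz$ has real periods, and $\psi_t=\operatorname{Im}\int W_t\,dz$ is single-valued, harmonic and constant on each boundary curve. By (8) it is a flow with $\kappa=2t\gamma(B)$, that is,
$$\Gamma=4\pi U\gamma(B)\,t.$$

Its normal derivative is
$$\partial_n\psi_t=\operatorname{Im}(-iW_tT)=2|g|\,(t-\operatorname{Im}f).$$
Since $f$ maps each boundary curve onto the unit circle, this vanishes somewhere on each curve. So $\psi_t$ is a Kutta flow, and every value in the interval occurs.

For $t=1$ the normal derivative is also nonnegative. Hence $\psi_1$ is critical, and Proposition 4 gives the upper bound with uniqueness. The lower endpoint follows from the substitution $\psi(x,y)\mapsto-\psi(x,-y)$, which reflects $B$, preserves its analytic capacity and reverses $\Gamma$. ∎

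The proof also locates the optimal trailing edges. They are the points where the Ahlfors function $f$ equals $i$, and the optimal complex velocity is $U(1+if)^2g$.

**Theorem 2.** *Let $M=0$. If $B$ is covered by finitely many compact convex sets of total perimeter $p$, then every Kutta flow satisfies $|\Gamma|\le2Up$. In particular*
$$|C_L|\le4\pi$$
*both for $\ell=\operatorname{diam}B$ and for $\ell=\sum_j\operatorname{diam}B_j$.*

*Proof.* By Cauchy's formula, the perimeter of a convex set is the integral of its width over directions in $[0,\pi]$. So replacing two intersecting convex sets by the convex hull of their union does not increase the total perimeter. We may thus assume that the covering sets are disjoint.

Integrating a competitor $f$ for $\gamma(B)$ around small neighbourhoods of these sets gives $2\pi\gamma(B)\le p$. Theorem 1 now yields $|\Gamma|\le2Up$.

Cauchy's formula also bounds a perimeter by $\pi$ times the diameter. Apply this to the convex hull of $B$, or to the convex hulls of the $B_j$. ∎

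**Example 5.** The constant $4\pi$ is optimal for each $n$, even if all elements must have sharp edges and the velocity must be bounded everywhere.

For the unit disc, $W_1=(1+i/z)^2$ and $\Gamma=4\pi U$. At the double zero $z=-i$, two streamlines extend from the circle into the fluid. Add to the disc an initial arc of length $\epsilon$ of the outgoing one. As further elements take $n-1$ disjoint short arcs of other streamlines, of total length at most $\epsilon$ and within distance $\epsilon$ of the disc.

The flow is unchanged, and each element now has a protruding corner. For either choice of chord, $\ell=2+O(\epsilon)$, so $C_L\to4\pi$ as $\epsilon\to0$.

**Example 6.** Known values of analytic capacity now give sharper limits for particular arrangements.

For plates on a common line, $\gamma$ is one quarter of the total length [14]. Hence $|C_L|\le2\pi$ relative to that length, however the slots are placed.

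The $k$-th stage of the four-corner Cantor set consists of $4^k$ squares of side $4^{-k}$, and its analytic capacity is comparable to $k^{-1/2}$ [11]. Place an arbitrary airfoil of diameter $4^{-k}$ in each square. The chords sum to $1$, yet $|C_L|\le Ck^{-1/2}$ for all shapes and angles of attack.

## 6 Maximal lift for subsonic flow

Let $E$ be a smooth system with $n$ components and exterior $D$. Place the origin in the interior of $E_1$, and fix $P<m_*$.

**Proposition 7.** *Let $m(M)<P$, let $\mathbf a=(\kappa,h_2,\dots,h_n)\in\mathbb R^n$, and set $h_1=0$. There is exactly one solution $\psi_{M,\mathbf a}\in C^2(\overline D)$ of (5) and (3) with $\psi=h_k$ on $\partial E_k$. Its gradient depends continuously on $(M,\mathbf a)$ in the supremum norm.*

*Proof.* Let $(M,\mathbf a)$ range over a compact set; all constants below are uniform on it. Put $\psi^0=y+\kappa\log r$ and $\psi^\pm=\psi^0\mp r^{-1/2}$. By (6),
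$$A_P(m\nabla\psi^\pm):\nabla^2\psi^\pm=\mp\tfrac14\beta^2r^{-5/2}+O(r^{-3}).$$
Choose $R\ge1$ so large that $E\subset\{r<R\}$ and that $\psi^+,\psi^-$ are strict super- and subsolutions for $r\ge R$.

For $L>2R$, solve (5) in $D\cap\{r<L\}$ with data $h_k$ on $\partial E_k$ and $\psi^0$ on $\{r=L\}$. This Dirichlet problem is solvable because the equation is planar and uniformly elliptic [9, Theorem 12.5]. Call the result $\psi^L$, and set
$$e(s)=\max_{r=s}|\psi^L-\psi^0|.$$
Comparison with $\psi^\pm\pm(e(R)+1)$ gives
$$e(s)\le e(R)+1\quad\text{for }R\le s\le L.\tag{9}$$

To bound $e(R)$, choose $r_0>0$ with $\{r\le r_0\}\subset E$. For large $N$, depending only on the ellipticity and on $\beta$, the function $\tau(r)=r_0^{-N}-r^{-N}$ is a nonnegative supersolution in $D$ of the linear equation satisfied by $\psi^L$. Therefore
$$|\psi^L|\le C+e(2R)\,\frac{\tau(r)}{\tau(2R)}\quad\text{in }D\cap\{r<2R\}.$$
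Together with (9) this gives
$$e(R)\le C'+\vartheta\,(e(R)+1),\qquad\vartheta=\frac{\tau(R)}{\tau(2R)}<1.$$

So $\psi^L-\psi^0$ is bounded independently of $L$. By Morrey and Schauder estimates, a subsequence converges in $C^2_{\rm loc}(\overline D)$ to a solution, with a uniform bound on the remainder in (3).

Uniqueness follows from Proposition 3, applied to both signs of the difference of two solutions. Compactness and uniqueness give continuous dependence in $C^1_{\rm loc}(\overline D)$. The uniform decay in Proposition 1 upgrades this to uniform convergence of gradients. ∎

**Theorem 3.** *For each smooth system $E$ there is $M_*\in\,]0,1]$ with the following properties.*

*(a) For $0\le M<M_*$ there is exactly one critical flow around $E$. If $\Gamma_M(E)$ denotes its circulation, then $\Gamma_M(E)/U$ is continuous in $M$ and equals $4\pi\gamma(E)$ at $M=0$.*

*(b) For these $M$, every Kutta flow around every system $B\subset E$ satisfies $\Gamma\le\Gamma_M(E)$. Equality holds only if it agrees with the critical flow outside $E$.*

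*(c) As $M\nearrow M_*$, the supremum of the local Mach number of the critical flow tends to $1$.*

*Proof.* Uniqueness and (b) follow from Proposition 4. Let $S$ be the set of $M\in[0,1[$ for which a critical flow exists. The proof of Theorem 1 shows that $0\in S$ and gives the value at $M=0$.

For fixed $P$ define $F=(F_1,\dots,F_n)$ by
$$F_k(M,\mathbf a)=\min_{\partial E_k}\partial_n\psi_{M,\mathbf a}.$$
This map is continuous by Proposition 7.

It is also injective in $\mathbf a$. Indeed, let $\mathbf a\ne\mathbf a'$, labelled so that $\kappa\ge\kappa'$. The difference $d=\psi_{M,\mathbf a}-\psi_{M,\mathbf a'}$ is nonconstant, but it is constant on each boundary curve. On a curve $\partial E_k$ where its value is smallest, (7) gives $\partial_nd\ge\delta>0$. Hence $F_k(M,\mathbf a)>F_k(M,\mathbf a')$.

Now let $M_0\in S$, with critical flow $\chi$. Choose $P$ with $m(M_0)\sup|\nabla\chi|<P<m_*$. After adding a constant, $\chi=\psi_{M_0,\mathbf a_0}$ with $F(M_0,\mathbf a_0)=0$. Being continuous and injective, $F(M_0,\cdot)$ has Brouwer degree $\pm1$ at $0$ on every ball centered at $\mathbf a_0$. By homotopy invariance, $F(M,\cdot)$ has a zero in any given such ball once $M$ is close enough to $M_0$.

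By Proposition 7, the corresponding solutions still satisfy $m\sup|\nabla\psi|<P$ for $M$ near $M_0$. They therefore solve (1) and are critical flows. So $S$ is relatively open and $\kappa$ is continuous on $S$. In view of (4), this proves (a) with
$$M_*=\sup\{M:[0,M]\subset S\}.$$

Suppose (c) fails. Then there are $M_i\nearrow M_*$ whose critical flows satisfy $m(M_i)\sup|\nabla\chi_i|\le P_1<m_*$. Since $\nabla\chi_i\to(0,1)$ at infinity, this forces $m(M_*)\le P_1$ and $M_*<1$. Fix $P\in\,]P_1,m_*[$.

Because $M_*>0$, the gradients $\nabla\chi_i$ and the ratios $|\mathbf v_i|/U_i$ are uniformly bounded. Integrating along fixed paths between the bodies, and around a fixed large circle, shows that the parameters $\mathbf a_i$ are bounded. A subsequence converges, and Proposition 7 provides a critical flow at $M_*$. Since $S$ is open, this contradicts the definition of $M_*$. ∎

## 7 A uniform bound for low Mach numbers

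Subsonic speeds lie below the sonic speed $q_*$. Integrating around the convex hull therefore gives the elementary bound $|C_L|\le2\pi q_*/U$. This bound degenerates as $M\to0$, which is the regime covered by our last theorem.

**Theorem 4.** *For every $\epsilon>0$ there is $M_\epsilon>0$, depending only on $\epsilon$ and the gas, such that every Kutta flow with $M\le M_\epsilon$ around every system $B$ satisfies*
$$|C_L|\le4\pi+\epsilon,\qquad\ell=\operatorname{diam}B.$$
*The number $4\pi$ cannot be replaced by a smaller one.*

*Proof.* By scaling, translation and reflection we may assume $\ell=1$, $0\in B$ and $\Gamma\ge0$.

The compact convex sets that contain $0$ and have diameter at most $1$ form a compact family in the Hausdorff metric. Each has perimeter at most $\pi$, so each lies in the interior of a smooth convex body of perimeter at most $\pi+\epsilon/8$. By compactness, finitely many such bodies $E^1,\dots,E^N$ suffice to contain every member of the family. In particular $B$ lies in one of them.

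As in the proof of Theorem 2, $2\pi\gamma(E^i)\le\pi+\epsilon/8$. By Theorem 3(a) there is $M_\epsilon>0$ such that, for all $i$ and all $M\le M_\epsilon$, the critical flow around $E^i$ exists and
$$\frac{2\Gamma_M(E^i)}U\le8\pi\gamma(E^i)+\frac\epsilon2\le4\pi+\epsilon.$$
Theorem 3(b) gives the bound for $B$.

Finally, the critical flows around a disc have $C_L\to4\pi$ as $M\to0$, so the constant is optimal. ∎
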